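# GLOBAL EXISTENCE OF MULTIPLE WAVES WITH OSCILLATING AND CHAOTIC INTERNAL LAYERS

Claude

*Autonomous unpublished manuscript*

**Introduction**

Singularly perturbed parabolic systems often have solutions made of sharp fronts separated by regular layers. Asymptotic methods produce such multiple waves formally, as functions that satisfy the system up to a small residual. One then has to decide whether an exact solution stays near the formal one for all time.

Lin's *Global Spatial Shadowing Lemma* [14, Theorem 3], proved in detail in [15], settles this under two main restrictions. The approximation must converge exponentially to a stationary state, and each internal layer must have the spectrum of a stable traveling wave. A residual of order $\epsilon^j$, with $j$ above some $j_0$, then gives an error of order $\epsilon^{j-J_2}$, where $j_0$ and $J_2$ depend on the approximation. Fronts of systems may also oscillate or move chaotically [5, 22], and then both restrictions fail.

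We prove a *Global Spatial Shadowing Lemma* without these restrictions. Locally in time, an internal layer need only resemble a solution of the frozen system whose linearization is surjective modulo translations in space and time. This surjectivity is necessary for Lipschitz shadowing even in a homogeneous medium. The exact solution follows each layer according to a separate clock, and the clocks cannot be omitted. For Lin's expansions no clock is needed, and we obtain $J_2=1$ in the supremum norm.

Later work on multiple waves includes invariant manifolds for interacting pulses and spikes [2, 8, 23], stability of concatenated waves [17], and fronts in heterogeneous media [1, 3, 6, 7]. In those papers the equation is scalar or the building block is an equilibrium up to symmetry. Closest to our subject is the construction by Turaev and Zelik [21] of grids of chaotic soliton pairs in a Ginzburg–Landau equation. They also meet one neutral time direction for each oscillator, and treat it by normal hyperbolicity after the reduction of [23]. Our lemma needs no such reduction, and the fronts may travel a distance of order one through the medium. We know of no earlier global shadowing theorem for oscillating or chaotic fronts in this setting.

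Several of our tools are borrowed. The link between Lipschitz shadowing and bounded solutions of the inhomogeneous variational equation comes from [18, 19]. Patching local inverses by a slowly varying partition of unity is the classical parametrix construction. Our last example realizes a vector field on a center manifold, in the spirit of [20, 22, 5]. It steers a slow variable by switching between two periodic orbits, as in [4, 10].

Part I contains the shadowing lemma and the necessity result. Part II applies the lemma to traveling, breathing and chaotic fronts. Breathing fronts are shown to follow their mean speed, with an error $O(\epsilon)$ for all time. Chaotic fronts need not obey any law of motion. We construct a system for which every sufficiently slow family of paths, in prescribed intervals, is a sharp interface limit of global solutions.

**PART I. Shadowing with Independent Clocks**

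**1.** We study

$$(1)\qquad \epsilon u_t=\epsilon^2Du_{xx}+f(u,x,\epsilon),\qquad u\in\mathbb R^n,\ x\in\mathbb R,\ t\ge0 .$$

Here $D$ is a constant real matrix whose eigenvalues have positive real parts. The function $f$ is $C^\infty$ and bounded together with its derivatives. Fix $K\ge1$ bounding $f$ in $C^2$, and fix $0<d\le1/2$. In §§1–5 all constants $C$, $C_i$, and those implied by $O(\cdot)$, depend only on $D,K,d$.

In the variables $\xi=x/\epsilon$, $\tau=t/\epsilon$, system (1) reads $\mathcal R(u)=0$ on $\Omega=\mathbb R\times[0,\infty)$, where

$$(2)\qquad \mathcal R(u)=\mathcal Pu-f(u,\epsilon\xi,\epsilon),\qquad \mathcal P=\partial_\tau-D\partial_\xi^2 .$$

A dot means $d/d\tau$, and $\|\cdot\|$ is the $L^\infty$ norm. Equations are understood in the sense of distributions. Bounded solutions of (1) are smooth for $t>0$ and are determined by their initial values.

Let $X$ be the Banach space of continuous functions, on $\Omega$ or on $\mathbb R^2$, with finite norm
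$$|v|_X=\|v\|+\|v_\xi\|+\|\mathcal Pv\| .$$
Mollifying $v$ in $\xi$ at a scale $r\le1$ changes it by $O(r|v|_X)$ and gives a function whose $\tau$-derivative is $O(|v|_X/r)$. Hence $v$ is Hölder continuous in $\tau$ with exponent $1/2$, and closed balls of $X$ are compact for locally uniform convergence.

**Lemma 1.** *Let $A$ be a constant matrix with $|A|\le K$ and*
$$(3)\qquad \operatorname{Re}\sigma(A-k^2D)\le-1/K\quad\text{for all }k\in\mathbb R .$$
*For $h\in L^\infty(\mathbb R^2)$ the equation $\mathcal Pv-Av=h$ has exactly one bounded solution, and $|v|_X\le C\|h\|$. If $h=0$ for $\tau<0$, then $v=0$ for $\tau\le0$.*

*Proof.* The matrices $(A-k^2D)/(1+k^2)$ lie in a compact set of stable matrices, so $|e^{\tau(A-k^2D)}|\le Ce^{-\tau(1+k^2)/C}$. By Duhamel's formula the $k$-derivative obeys the same bound with an extra factor $\tau|k|$. Let $\mathcal G(\cdot,\tau)$ be the inverse Fourier transform. The inequality $|F|_{L^1}^2\le C|\hat F|_{L^2}|\hat F'|_{L^2}$ gives
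$$|\mathcal G(\cdot,\tau)|_{L^1}+\tau^{1/2}|\mathcal G_\xi(\cdot,\tau)|_{L^1}\le Ce^{-\tau/C}.$$
Convolution with $\mathcal G$ yields $v$. It is unique because the symbol $i\omega+k^2D-A$ is invertible for all real $k,\omega$. □

Taking $A=-I$, we see that $|v|_X\le C(\|v\|+\|\mathcal Pv\|)$ on $\mathbb R^2$.

We shall also use the usual *iteration principle*. Let $\mathcal T$ be a closed linear operator between Banach spaces. Suppose that for each $h$ there is an $m$ with $|m|\le C|h|$ and $|\mathcal Tm-h|\le|h|/2$. Summing the successive corrections then solves $\mathcal Tm=h$ with $|m|\le2C|h|$.

**2.** A *frozen wave at $y\in\mathbb R$* is a solution $q$ on $\mathbb R^2$ of $\mathcal Pq=f(q,y,0)$ with $|q|_{C^2}\le K$. No special dependence on $\tau$ is assumed. The operator $L_q=\mathcal P-f_u(q,y,0)$ annihilates $q_\xi$ and $q_\tau$.

We call $q$ *admissible* if for every $h\in L^\infty(\mathbb R^2)$ there are $v\in X$ and scalar functions $\alpha(\tau),\beta(\tau)$ with

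$$(4)\qquad L_qv=h+\alpha q_\xi+\beta q_\tau,\qquad |v|_X+\|\alpha\|+\|\beta\|\le K\|h\| .$$

An admissible wave is *stable* if one can take $v(\cdot,0)=0$ whenever $h=0$ for $\tau<0$.

A formal approximation is a function $w\in C^1(\Omega)$ together with $C^1$ fronts $\xi=a^\ell(\tau)$, $\ell\in\mathbb Z$. We assume that $w,w_\xi,w_\tau,w_{\xi\xi}$ and $\dot a^\ell$ are bounded by $K$. The following hypotheses involve a small number $\kappa>0$.

**H 1.** For all $\tau\ge0$ and $\tau',\tau''\in[(1-d)\tau,(1+d)\tau]$, we have $\epsilon a^\ell(\tau')-\epsilon a^{\ell-1}(\tau'')\ge9d$. There are functions $P^\ell(x)$ with $|P^\ell|_{C^2}\le K$ such that
$$w(\xi,\tau)=P^\ell(\epsilon\xi)\quad\text{for}\quad \epsilon a^{\ell-1}(\tau)+d\le\epsilon\xi\le\epsilon a^\ell(\tau)-d .$$

**H 2.** Let $\rho=\inf_\ell|\xi-a^\ell(\tau)|$. Then $|w_\xi|+|w_\tau|\le Ke^{-\rho/K}+\kappa$. Where $\rho\ge K$, the matrix $f_u(w,\epsilon\xi,\epsilon)$ satisfies (3).

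**H 3.** For each $\ell$ and $\tau_0\ge0$ there is an admissible wave $q=q^{\ell,\tau_0}$, frozen at a point $y$ with $|y-\epsilon a^\ell(\tau_0)|\le\kappa$, such that
$$(5)\qquad |w-q|+|w_\xi-q_\xi|+|w_\tau-q_\tau|\le\kappa$$
at all points of $\Omega$ with $|\xi-a^\ell(\tau_0)|\le1/\kappa$ and $|\tau-\tau_0|\le1/\kappa$.

**H 4.** Each layer has a sign $\varsigma^\ell=\pm1$ with the following property. If $\epsilon\tau_0\ge K$ and $q=q^{\ell,\tau_0}$, then
$$(6)\qquad L_q\zeta=f_x(q,y,0)+\lambda(\tau)q_\xi+\mu(\tau)q_\tau$$
has a solution with $|\zeta|_X+\|\lambda\|+\|\mu\|\le K$ and $\varsigma^\ell\lambda\ge1/K$.

For traveling waves with speed $c(y)$ we shall find $\lambda=c'(y)$. Thus **H4** says that the position of each front is eventually attracting or eventually repelling. A layer is called *rigid* if one can take $\beta=0$ in (4) and $\mu=0$ in (6) for all of its waves.

Our main result is the following.

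**Theorem 2.** *There are $\kappa_0,C>0$, depending only on $D,K,d$, with the following property. Let $w$ satisfy* **H1**–**H4** *and $\|\mathcal R(w)\|\le\delta$, where $\epsilon,\kappa,\delta\le\kappa_0$. Then (1) has a global solution $u$, and there are Lipschitz shifts $s^\ell$ and clocks $\theta^\ell$ with $\theta^\ell(0)=0$, such that*
$$\epsilon\|s^\ell\|+\|\dot s^\ell\|+\|\dot\theta^\ell-1\|\le C\delta,$$
$$|u(\xi,\tau)-w(\xi-s^\ell(\tau),\theta^\ell(\tau))|\le C\delta\quad\text{in }\Sigma^\ell=\{\epsilon|\xi-a^\ell(\theta^\ell(\tau))|\le4d\},$$
$$|u(\xi,\tau)-P^\ell(\epsilon\xi)|\le C\delta\quad\text{between }\Sigma^{\ell-1}\text{ and }\Sigma^\ell .$$
*Moreover:*

*(i) $\theta^\ell(\tau)=\tau$ in every rigid layer.*

*(ii) If all the waves $q^{\ell,0}$ are stable and all $\varsigma^\ell=-1$, then $u(\cdot,0)$ may be any continuous function $u_0$ with $\|u_0-w(\cdot,0)\|\le\delta$, and $s^\ell(0)=0$.*

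*(iii) The same conclusions hold for the equation $\mathcal R(u)=g$ whenever $\|g\|\le\delta$.*

**Remark.** (1) Jump errors, as in [14], are allowed. Suppose that $w$ and $w_\xi$ jump by $j_0(\tau)$ and $j_1(\tau)$ across a curve $\xi=\gamma(\tau)=a^\ell(\tau)\pm\Lambda$, where $\Lambda+3\le d/\epsilon$. Subtract $(j_0+(\xi-\gamma)j_1)\chi(\xi-\gamma)$ on the side $\xi>\gamma$, with $\chi$ as in §3. This removes the jump and changes the residual by $O(|j_0|_{C^1}+|j_1|_{C^1})$.

(2) Since $\kappa_0$ does not depend on $\epsilon$, a leading order approximation is accurate enough. This matters for chaotic layers, for which we shall not need an asymptotic series.

(3) Outside case (ii), no uniqueness is asserted.

**3.** We first insert the shifts and clocks into $w$. Write $\theta^\ell=\tau-\vartheta^\ell$. Let $E$ be the Banach space of triples $m=(v,\{s^\ell\},\{\vartheta^\ell\})$ with $\vartheta^\ell(0)=0$ and finite norm
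$$|m|=|v|_X+\sup_\ell\big(\epsilon\|s^\ell\|+\|\dot s^\ell\|+\|\dot\vartheta^\ell\|\big).$$
In the definition of $E$ we also require $\vartheta^\ell=0$ in rigid layers. In case (ii) we require $v(\cdot,0)=0$ and $s^\ell(0)=0$.

Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-2,2]$ and to $0$ outside $(-3,3)$. Let $|m|\le d/2$ and $\epsilon\le d/K$. By **H1** the strips $\Sigma^\ell$ are disjoint. Put
$$\chi^\ell=\chi\big(\epsilon(\xi-a^\ell(\theta^\ell))/d\big).$$
In $\Sigma^\ell$, let $\hat w,\hat w_\xi,\hat w_\tau$ be the values of $w,w_\xi,w_\tau$ at $(\xi-\chi^\ell s^\ell,\theta^\ell)$. Define $\tilde w=\hat w$ in $\Sigma^\ell$, and $\tilde w=P^\ell(\epsilon\xi)$ between $\Sigma^{\ell-1}$ and $\Sigma^\ell$.

This definition is consistent. The union over $\tau$ of the intervals in **H1** is an interval $I^\ell$. On $I^\ell$ the function $P^\ell$ has residual at most $\delta$, and $f_u(P^\ell,x,\epsilon)$ satisfies (3). The gap between $\Sigma^{\ell-1}$ and $\Sigma^\ell$ lies in $I^\ell$, because its end points do. In the part of $\Sigma^\ell$ where $\epsilon|\xi-a^\ell(\theta^\ell)|\ge3d/2$, we have $\tilde w=P(\epsilon\xi-\epsilon\chi^\ell s^\ell)$ with $P=P^\ell$ or $P^{\ell+1}$. So the pieces fit together.

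For $m_*=(v_*,\{s_*^\ell\},\{\vartheta_*^\ell\})\in E$, set
$$S_mm_*=\sum_\ell\chi^\ell\big(\dot s_*^\ell\hat w_\xi+\dot\vartheta_*^\ell\hat w_\tau+\epsilon s_*^\ell f_x(\tilde w,\epsilon\xi,\epsilon)\big).$$
We claim that

$$(7)\qquad \|\mathcal R(\tilde w)+S_mm\|\le\delta+C(\epsilon|m|+|m|^2).$$

Where $\chi^\ell=1$, the chain rule gives
$$\mathcal R(\tilde w)=\mathcal R(w)(\xi-s^\ell,\theta^\ell)-\dot s^\ell\hat w_\xi-\dot\vartheta^\ell\hat w_\tau+f(\tilde w,\epsilon\xi-\epsilon s^\ell,\epsilon)-f(\tilde w,\epsilon\xi,\epsilon),$$
and (7) follows from Taylor's formula. In the rest of $\Sigma^\ell$ we have $\hat w_\tau=0$ and $\hat w_\xi=\epsilon P'$. The derivatives of $\chi^\ell$ are $O(\epsilon)$, so
$$\partial_\tau\tilde w=-\chi^\ell\dot s^\ell\hat w_\xi+O(\epsilon|m|),\qquad \partial_\xi^2\tilde w=\epsilon^2P''+O(\epsilon|m|).$$
Taylor's formula applies again. Between the strips (7) is immediate.

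**4.** Put $L=\mathcal P-f_u(\tilde w,\epsilon\xi,\epsilon)$, and define the bounded operator $\mathcal T_m:E\to L^\infty(\Omega)$ by
$$\mathcal T_mm_*=Lv_*-S_mm_* .$$

**Lemma 3.** *There are $N$ and $C_1$, depending only on $D,K,d$, such that the following holds if $\epsilon,\kappa,|m|\le N^{-3}$. For every $h\in L^\infty(\Omega)$, the equation $\mathcal T_mm_*=h$ has a solution with $|m_*|\le C_1\|h\|$.*

*Proof.* Let $\|h\|=1$, and extend $h$ by zero to $\tau<0$. We construct $m_*\in E$ with $|m_*|\le C$ and $\mathcal T_mm_*=h+O(1/N)$, with constants independent of the large number $N$. The iteration principle then gives the lemma.

Choose $0\le\varphi\in C_c^\infty(-1,1)$ whose integer translates sum to $1$, and let $\varphi_j(\tau)=\varphi(\tau/N-j)$. The fronts of $\tilde w$ are $\tilde a^\ell=a^\ell(\theta^\ell)+s^\ell$, and their speeds are bounded by $C$. Put
$$\psi^\ell=\chi\big((\xi-\tilde a^\ell)/N^2\big),\qquad \psi^R=1-\sum_\ell\psi^\ell .$$
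For large $N$ we have $\chi^\ell=1$ on the support of $\psi^\ell$.

*Internal layers.* Fix $\ell$. For $j\ge0$ take the wave $q=q^{\ell,\tau_0}$ with $\tau_0=\theta^\ell(jN)$. Let $y_j$ be the point at which it is frozen, and set
$$q_j(\xi,\tau)=q\big(\xi-s^\ell(jN),\ \tau-\vartheta^\ell(jN)\big).$$
This is a translate of $q$, hence admissible. On the support of $\psi^\ell\varphi_j$, the point $(\xi-s^\ell(\tau),\theta^\ell(\tau))$ lies in the box of **H3**. It is also within $N|m|$ of the point at which $q$ is evaluated above. On this support, therefore,

$$(8)\qquad |\tilde w-q_j|+|\hat w_\xi-\partial_\xi q_j|+|\hat w_\tau-\partial_\tau q_j|+|\epsilon\xi-y_j|\le C/N .$$

Let $(v_j,\alpha_j,\beta_j)$ solve (4) for $q_j$. Let $(\zeta_j,\lambda_j,\mu_j)$ solve (6) for $q_j$, using **H4** if $\epsilon\tau_0\ge K$ and admissibility otherwise. Put $\alpha=\sum_j\varphi_j\alpha_j$, and define $\beta,\lambda,\mu$ in the same way. These functions are bounded by $C$, and $\varsigma^\ell\lambda\ge1/K$ for $\epsilon\tau\ge2K+1$. Hence
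$$\dot z=\epsilon(\lambda z+\alpha)$$
has a solution with $\|z\|\le C$. For $\varsigma^\ell=-1$ we take the one with $z(0)=0$. For $\varsigma^\ell=1$ we take
$$z(\tau)=-\epsilon\int_\tau^\infty\exp\Big(-\epsilon\int_\tau^{\tau'}\lambda\Big)\alpha(\tau')\,d\tau' .$$
Define
$$s_*^\ell=z/\epsilon,\qquad \vartheta_*^\ell=\int_0^\tau(\mu z+\beta),\qquad V^\ell=\sum_j\varphi_j(v_j+z\zeta_j).$$
Then $\dot s_*^\ell=\lambda z+\alpha$, and $\epsilon s_*^\ell$, $\dot s_*^\ell$, $\dot\vartheta_*^\ell$ and $|V^\ell|_X$ are bounded by $C$.

When this has been done for every $\ell$, the function $\bar h=h+S_mm_*$ is known, and $\|\bar h\|\le C$. Since $\dot\varphi_j=O(1/N)$ and $\dot z=O(\epsilon)$, estimate (8) gives, on the support of $\psi^\ell$,
$$\begin{aligned}
LV^\ell&=\sum_j\varphi_j\big[h+zf_x(q_j,y_j,0)+(\alpha_j+z\lambda_j)\partial_\xi q_j+(\beta_j+z\mu_j)\partial_\tau q_j\big]+O(1/N)\\
&=\bar h+O(1/N).
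\end{aligned}$$

*Regular layers.* Consider the squares $\{|\xi-iN|\le N,\ |\tau-jN|\le N\}\cap\Omega$ that meet the support of $\psi^R$. On such a square, $|\xi-\tilde a^\ell|\ge2N^2-CN\ge N^2$ for all $\ell$. By **H2** and §3, the gradient of $\tilde w$ there is $O(e^{-N^2/K}+N^{-3})$. Also, at each point $f_u(\tilde w,\epsilon\xi,\epsilon)$ is within $C|m|$ of a matrix satisfying (3). So on the whole square it is within $C/N$ of one such matrix $A_{ij}$.

Extend $\bar h$ by zero to $\tau<0$, and solve $\mathcal Pv_{ij}-A_{ij}v_{ij}=\bar h$ by Lemma 1. Put
$$V^R=\sum\varphi_i(\xi)\varphi_j(\tau)v_{ij},$$
the sum being over these squares. Then $|V^R|_X\le C$, and $LV^R=\bar h+O(1/N)$ on the support of $\psi^R$.

*Patching.* Let $v_*=\psi^RV^R+\sum_\ell\psi^\ell V^\ell$. For a scalar function $\psi$,
$$L(\psi V)-\psi LV=\psi_\tau V-D(\psi_{\xi\xi}V+2\psi_\xi V_\xi).$$
The derivatives of our cutoffs are $O(1/N)$. Hence $|v_*|_X\le C$ and $Lv_*=\bar h+O(1/N)$, that is, $\mathcal T_mm_*=h+O(1/N)$.

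It remains to check that $m_*\in E$. In a rigid layer $\beta=\mu=0$, so $\vartheta_*^\ell=0$. In case (ii) we have $z(0)=0$, and stability lets us choose $v_0(\cdot,0)=0$. Since $\varphi_j(0)=0$ for $j\ge1$ and $v_{ij}(\cdot,0)=0$, we get $v_*(\cdot,0)=0$. □

**5.** *Proof of Theorem 2.* We solve $\mathcal R(u)=g$ in the form $u=\tilde w+b+v$. In case (ii), $b$ is the solution of $\mathcal Pb=-b$ with initial value $u_0-w(\cdot,0)$, so $\|b\|\le C\delta$. Otherwise $b=0$. Put
$$h(m)=g+\mathcal T_mm-\mathcal R(\tilde w+b+v).$$
Since $\mathcal R(\tilde w+b+v)=\mathcal R(\tilde w)+Lv+O(\delta+|m|^2)$, estimate (7) gives
$$\|h(m)\|\le C_2(\delta+\epsilon|m|+|m|^2).$$
Let $r=3C_1C_2\delta$. Choose $\kappa_0\le N^{-3}$ so small that $r\le N^{-3}$ and $C_1C_2(\epsilon+r)\le2/3$.

Give the ball $\mathcal B=\{m\in E:|m|\le r\}$ the topology of locally uniform convergence of each component. It is convex and metrizable, and it is compact by §1 and the Arzelà–Ascoli theorem. For $m\in\mathcal B$, let $\mathcal F(m)$ be the set of $m_*\in\mathcal B$ with $\mathcal T_mm_*=h(m)$, that is,

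$$(9)\qquad \mathcal T_m(m_*-m)+\mathcal R(\tilde w+b+v)=g .$$

The set $\mathcal F(m)$ is convex. It is nonempty by Lemma 3, because $C_1\|h(m)\|\le r$.

The graph of $\mathcal F$ is closed. To see this, let a sequence of pairs $(m,m_*)$ satisfying (9) converge. A compact subset of $\Omega$ meets only finitely many strips, uniformly over $\mathcal B$. Since $w\in C^1$, the functions $\tilde w$, $\chi^\ell\hat w_\xi$ and $\chi^\ell\hat w_\tau$ converge locally uniformly. The derivatives of the shifts and clocks converge weak-$*$ in $L^\infty$. So every term of (9) converges in the sense of distributions, and (9) holds in the limit.

Fan's theorem [9] states that a set-valued self-map of a nonempty compact convex subset of a locally convex Hausdorff space has a fixed point if its graph is closed and its values are nonempty and convex. Thus $m\in\mathcal F(m)$ for some $m$, and (9) becomes $\mathcal R(u)=g$.

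We have $|m|+\|u-\tilde w\|\le C\delta$. In $\Sigma^\ell$, the function $\tilde w$ differs from $w(\xi-s^\ell,\theta^\ell)$ by at most $K\epsilon|s^\ell|$. This gives the estimates. Statements (i) and (ii) follow from the definition of $E$. □

For rigid layers we obtain shadowing in the ordinary sense.

**Corollary 4.** *If all layers in Theorem 2 are rigid, then $\|u-w\|\le C_3\delta/\epsilon$. There is $c_1=c_1(D,K,d)>0$ such that if, in addition, case (ii) holds and $\delta\le c_1\epsilon^2$, then the solution of (1) satisfies*
$$|u_\tau|\le C\epsilon^{-1}e^{-c_1t}\quad\text{for }\tau\ge2 .$$
*In particular it converges uniformly and exponentially to a stationary solution.*

*Proof.* The first claim follows from $\theta^\ell=\tau$ and $|s^\ell|\le C\delta/\epsilon$.

For the second, let $L_w=\mathcal P-f_u(w,\epsilon\xi,\epsilon)$ and $\|h\|=c_1\epsilon^2$. Apply (iii) with $g=\mathcal R(w)+h$ and initial value $w(\cdot,0)$. The solution is $w+e$, where $e(\cdot,0)=0$ and $\|e\|\le2C_3\|h\|/\epsilon$. Thus
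$$\|L_we-h\|\le C\|e\|^2\le\|h\|/2$$
if $c_1$ is small. By homogeneity and the iteration principle, the solution of $L_we=h$, $e(\cdot,0)=0$, satisfies $\|e\|\le4C_3\|h\|/\epsilon$ for every bounded $h$. By causality the same bound holds on each interval $[0,T]$.

Now take $e=(1-\chi(\tau+1))e^{c_1\epsilon\tau}u_\tau$. Parabolic regularity bounds $u_\tau$ for $\tau\ge1$. Since $\mathcal Pu_\tau=f_u(u,\epsilon\xi,\epsilon)u_\tau$ and $\|u-w\|\le C_3c_1\epsilon$, we have $|L_we|\le Cc_1\epsilon|e|+C$. For small $c_1$ the preceding bound gives $|e|\le C/\epsilon$ on every $[0,T]$. □

**6.** Admissibility cannot be weakened if one wants an estimate of the kind in Theorem 2, even for the frozen system. The argument adapts that of [18, 19]. Write $\mathcal R_y(u)=\mathcal Pu-f(u,y,0)$.

**Proposition 5.** *Let $q$ be a frozen wave at $y$. Suppose that there is $M$ such that the following holds for each $T>0$ and each $w$ close enough to $q$ in $C^2(\mathbb R\times[-T,2T])$. There are a solution $u$ of $\mathcal R_y(u)=0$ on $\mathbb R\times[-T,T]$ and Lipschitz functions $s,\theta$, with $s(-T)=0$ and $\theta(-T)=-T$, such that*
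$$|u-w(\xi-s,\theta)|+|\dot s|+|\dot\theta-1|\le M\|\mathcal R_y(w)\| .$$
*Then (4) holds with some constant in place of $K$.*

*Proof.* Let $h\in C_c^\infty(\mathbb R\times(-T,T))$ with $\|h\|\le1$. Solve $L_qY=h$ with $Y(\cdot,-T)=0$. For small $\nu>0$ the function $w=q+\nu Y$ has residual at most $2\nu$. Take the corresponding $u,s,\theta$ and write
$$u=w(\xi-s,\theta)+\nu e,\qquad s=\nu S,\qquad \theta=\tau-\nu\Theta .$$
Then $e,\dot S,\dot\Theta$ are bounded by $2M$. With $T$ and $h$ fixed,
$$(u-q)/\nu=e+Y-Sq_\xi-\Theta q_\tau+O(\nu),\qquad L_q(u-q)=O(\nu^2).$$
Take weak-$*$ limits of $e,\dot S,\dot\Theta$ along a sequence $\nu\to0$. The limits satisfy
$$L_q(-e)=h-\dot Sq_\xi-\dot\Theta q_\tau\quad\text{for }|\tau|<T .$$
The bound $2M$ does not depend on $T$ or $h$. We may therefore take further weak-$*$ limits, first as $T\to\infty$, and then as $h$ tends weak-$*$ to any element of the unit ball of $L^\infty$. The bound in $X$ follows from the equation and the observation after Lemma 1. □

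**PART II. Traveling, Breathing and Chaotic Fronts**

From now on constants may depend on the given families of waves, but not on $\epsilon$, $\ell$ or $\tau$. The hypotheses become weaker as $K$ grows. We therefore choose first $K$ large, then $\kappa=\kappa_0$, and then $\epsilon$ small.

**7.** A *traveling wave* has the form $q=Q(\xi-c\tau)$. A *breather* has the form $q=Q(\xi-c\tau,\omega\tau)$, where $\omega>0$ and $Q$ is $2\pi$-periodic in its second variable. In the frame moving with speed $c$, the equation $L_qv=0$ has a period map on the space of bounded uniformly continuous functions. For a traveling wave we use the period $1$.

Call $q$ *hyperbolic* if the spectrum of this map meets the unit circle only at the isolated point $1$, and the spectral subspace of $1$ has the basis $q_\xi$ for a traveling wave, or $q_\xi,q_\tau$ for a breather.

**Lemma 6.** *A hyperbolic wave is admissible for large $K$, with $\beta=0$ if it is a traveling wave. It is stable if the period map has no spectrum outside the closed unit disc. One $K$ serves for a compact smooth family of such waves and all their translates.*

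*Proof.* Subtracting $(\mathcal P+1)^{-1}h$ from $v$ replaces $h$ by $(1+f_u)(\mathcal P+1)^{-1}h$. By Lemma 1 we may thus assume that $h$ is uniformly continuous. Vanishing for $\tau<0$ is preserved.

Work in the moving frame. By Floquet theory [12, §7.2], the evolution operator $\Phi$ has periodic invariant projections $\Pi_s,\Pi_c,\Pi_u$. They correspond to the spectrum inside, on and outside the unit circle. Moreover $\Phi\Pi_s$ decays exponentially forward in time, and $\Phi\Pi_u$ backward. Define $\alpha,\beta$ by $\Pi_ch=-\alpha q_\xi-\beta q_\tau$, and put
$$v(\tau)=\int_{-\infty}^\tau\Phi(\tau,\tau')\Pi_sh(\tau')\,d\tau'-\int_\tau^\infty\Phi(\tau,\tau')\Pi_uh(\tau')\,d\tau' .$$
This gives (4), and gives stability when $\Pi_u=0$. The period map depends continuously on parameters in the operator norm, so the constants are uniform on compact families. □

The matched expansions of [16], to which Lin applies his lemma in [14, §11], are covered as follows.

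Their outer terms solve algebraic equations and do not depend on $t$. The fronts are uniformly separated and converge exponentially, which gives **H1** for small $d$.

The leading inner term is a stable traveling wave $Q(\xi,y)$ with speed $c(y)$, where $y$ is the slowly moving position of the front. Its spectrum in the closed right half plane is the same in $L^2$ as in our space, because the end states are stable. The inner term of order $j$ is exponentially asymptotic to polynomials of degree at most $j$. This gives **H2** and **H3** for small $\epsilon$.

Differentiating the wave equation gives $L_qQ_y=f_x+c'(y)q_\xi$. Hypothesis H\*5 of [14] says that $c'<0$ at the limiting position, so **H4** holds with $\varsigma^\ell=-1$.

All layers are rigid, and Corollary 4 applies. With errors measured in the supremum norm instead of Lin's weighted Sobolev norms, one may take $J_2=1$ and any $j_0>2$. The first part of Corollary 4 also applies if the waves are hyperbolic but unstable, or if $c'>0$ at the limiting position.

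**8.** We next construct formal approximations with internal dynamics. Let $J^\ell$ be compact intervals in increasing order, at least $9d$ apart. On the $d$-neighborhood of the convex hull of $J^{\ell-1}\cup J^\ell$, let $p^\ell(x)$ be a smooth zero of $f(\cdot,x,0)$ at which $f_u$ satisfies (3).

For each $\ell$, suppose that we have $C^3$ functions $Q(\xi,Z,y)$, $G(Z,y)$ and $c(Z,y)$ with

$$(10)\qquad Q_ZG-cQ_\xi=DQ_{\xi\xi}+f(Q,y,0).$$

Here $y\in J^\ell$, and the internal variable $Z$ ranges over a set $\mathcal Z$ which is a point, a circle or a closed ball. We assume that $Q$ tends exponentially to $p^\ell(y)$ as $\xi\to-\infty$ and to $p^{\ell+1}(y)$ as $\xi\to\infty$, together with its derivatives up to order three. All bounds are uniform in $\ell$, and we often omit this index.

Each solution of $\dot Z=G(Z,y)$, $\dot a=c(Z,y)$, with $y$ fixed and $Z(\tau)\in\mathcal Z$ for all real $\tau$, gives a frozen wave

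$$(11)\qquad q=Q(\xi-a(\tau),Z(\tau),y).$$

Differentiating (11) in $\tau$, and (10) in $y$ and $Z$, gives for any Lipschitz function $Y(\tau)$

$$(12)\qquad\begin{aligned}
Q_ZG&=q_\tau+cq_\xi,\\
L_qQ_y&=f_x(q,y,0)+c_yq_\xi-Q_ZG_y,\\
L_q(Q_ZY)&=Q_Z(\dot Y-G_ZY)+(c_ZY)q_\xi .
\end{aligned}$$

Let $H$ be a smooth step function, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Given $Z^\ell$ and $a^\ell$ with $y^\ell=\epsilon a^\ell\in J^\ell$, put
$$\bar\xi=\xi-a^\ell,\qquad \bar p(\bar\xi,x)=(1-H(\bar\xi))p^\ell(x)+H(\bar\xi)p^{\ell+1}(x).$$
For $\epsilon|\bar\xi|\le d$ define

$$(13)\qquad W[a,Z](\xi)=\bar p(\bar\xi,\epsilon\xi)+\chi(3\epsilon\bar\xi/d)\big(Q(\bar\xi,Z^\ell,y^\ell)-\bar p(\bar\xi,y^\ell)\big).$$

Between these intervals let $W[a,Z]=p^\ell(\epsilon\xi)$.

**Lemma 7.** *Let $\epsilon\le\delta_1\le1$. Let $(a^\ell,Z^\ell)$ be $C^1$ curves, defined for $\tau\ge0$, with $y^\ell\in J^\ell$, $Z^\ell\in\mathcal Z$ and*
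$$(14)\qquad |\dot Z^\ell-G(Z^\ell,y^\ell)|+|\dot a^\ell-c(Z^\ell,y^\ell)|\le\delta_1 .$$
*Then $w=W[a(\tau),Z(\tau)]$ satisfies* **H1**, *and* **H2** *with $\kappa=C\epsilon$, and $\|\mathcal R(w)\|\le C\delta_1$.*

*Suppose also that the data $(a,Z,y)$ of a wave (11) are within $\delta_1$ of $(a^\ell,Z^\ell,y^\ell)$ at time $\tau_0$. Then (5) holds for any prescribed $\kappa$, provided that $\delta_1$ is small enough.*

*Proof.* The function $V=Q-\bar p(\bar\xi,y^\ell)$ decays exponentially in $\bar\xi$, together with its derivatives. This gives **H1** and **H2**, since (3) persists under small changes of $A$ if $K$ is increased. It also shows that the cutoff in (13) contributes only $O(\epsilon)$. Where $w=p^\ell(\epsilon\xi)$ the residual is $O(\epsilon)$.

Without the cutoff, $w=Q+B$ with $B=\bar p(\bar\xi,\epsilon\xi)-\bar p(\bar\xi,y^\ell)$. Here $B=O(\epsilon|\bar\xi|)$, and $B_\tau,B_\xi,B_{\xi\xi}$ are $O(\epsilon)$. By (10) and (14),
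$$\mathcal R(w)=f(Q,y^\ell,0)-f(w,\epsilon\xi,0)+O(\delta_1).$$
For $|\bar\xi|\le1$ the difference of the two values of $f$ is $O(\epsilon)$. For $\bar\xi\ge1$ it is the difference of the values of $f(p^{\ell+1}(x)+V,x,0)$ at $x=y^\ell$ and at $x=\epsilon\xi$. The $x$-derivative of this function vanishes when $V=0$, so the difference is $O(\epsilon|\bar\xi||V|)=O(\epsilon)$. The case $\bar\xi\le-1$ is the same.

Finally, Gronwall's inequality shows that the two curves $(a,Z)$ and their velocities differ by at most $C(\kappa)\delta_1$ for $|\tau-\tau_0|\le1/\kappa$. Together with the bounds on $B$ this gives (5). □

**9.** For a family of traveling waves, $\mathcal Z$ is a point. For a family of breathers, $\mathcal Z$ is a circle, $G=\omega(y)$, and $c=c(y)$ is the mean speed.

**Theorem 8.** *Let each family in §8 consist of hyperbolic breathers or of hyperbolic traveling waves. Let $\eta^\ell(t)$ solve $d\eta^\ell/dt=c^\ell(\eta^\ell)$ in the interior of $J^\ell$, and tend to a simple interior zero $y_*^\ell$ of $c^\ell$. Assume that these data repeat periodically in $\ell$, up to translation.*

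*Then for small $\epsilon$ and arbitrary initial phases $\tilde Z^\ell(0)$, system (1) has a global solution $u$, with positions $\tilde a^\ell(\tau)$ and phases $\tilde Z^\ell(\tau)$, such that for all $t=\epsilon\tau\ge0$*
$$\|u(\cdot,\tau)-W[\tilde a(\tau),\tilde Z(\tau)]\|+|\epsilon\tilde a^\ell(\tau)-\eta^\ell(t)|\le C\epsilon .$$
*In the breathing layers, $|d\tilde Z^\ell/d\tau-\omega^\ell(\eta^\ell(t))|\le C\epsilon$.*

*Suppose in addition that all the waves are stable and $(c^\ell)'(y_*^\ell)<0$. Then there is $\delta_0>0$, independent of $\epsilon$, such that these estimates hold with $C\delta$ in place of $C\epsilon$ for every initial value within $\delta\in[\epsilon,\delta_0]$ of $W[\eta(0)/\epsilon,\tilde Z(0)]$.*

*Proof.* Take $a^\ell=\eta^\ell(\epsilon\tau)/\epsilon$ and $\dot Z^\ell=\omega^\ell(\eta^\ell(\epsilon\tau))$. Lemmas 6 and 7 give **H1**–**H3** and a residual $O(\epsilon)$. By (12), the function $\zeta=Q_y$ solves (6) with
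$$\lambda=c'-c\,\omega'/\omega,\qquad \mu=-\omega'/\omega .$$
The terms containing $\omega$ are absent for a traveling wave. As $t\to\infty$ we have $\lambda\to c'(y_*^\ell)\ne0$, so **H4** holds.

Apply Theorem 2, with $\delta$ of order $\epsilon$ in the first case. Put $\tilde a^\ell=a^\ell(\theta^\ell)+s^\ell$ and $\tilde Z^\ell=Z^\ell(\theta^\ell)$. By (13), the functions $W[\tilde a,\tilde Z]$ and $w(\xi-s^\ell,\theta^\ell)$ differ by $O(\epsilon|s^\ell|)=O(\delta)$ in $\Sigma^\ell$. Since $d\eta^\ell/dt$ decays exponentially,
$$|\eta^\ell(\epsilon\theta^\ell)-\eta^\ell(t)|\le C\delta\,te^{-t/C}\le C\delta .$$
The estimates follow. □

**Remark.** This example shows why separate clocks are needed. Take stable breathers resting at attracting zeros of $c^\ell$. Build a second approximation with $\dot Z^\ell=(1+(-1)^\ell\epsilon)\omega^\ell$. It has the same initial value as the first and a residual $O(\epsilon)$, so by (ii) one solution shadows both. Yet the phases of the two approximations drift apart, in opposite directions in adjacent layers. No common change of time can undo this.

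**10.** We turn to chaotic fronts.

**Theorem 9.** *Let $n=4$ and $D=I$. There are a function $f(u,x)$, polynomial in $u$ and $\sin x$, with two stable zeros $p_\pm$, and constants $c_0,\epsilon_0,C>0$, with the following property. Let*
$$\eta^\ell:[0,\infty)\to[\pi\ell-\tfrac12,\pi\ell+\tfrac12],\qquad\ell\in\mathbb Z,$$
*be any functions with Lipschitz constant at most $c_0$. Let $\epsilon\le\epsilon_0$ and $\delta=\epsilon|\log\epsilon|$.*

*Then (1) has a bounded global solution $u$, and there are clocks $t^\ell(t)$ with $t^\ell(0)=0$ and $|dt^\ell/dt-1|\le C\delta$, such that for all $t\ge0$*
$$|u(x,t)-p^\ell|\le C\delta\quad\text{if}\quad \eta^{\ell-1}(t^{\ell-1}(t))+C\delta\le x\le\eta^\ell(t^\ell(t))-C\delta .$$
*Here $p^\ell=p_-$ for even $\ell$ and $p^\ell=p_+$ for odd $\ell$.*

The clocks tend to $t$ locally uniformly as $\epsilon\to0$. Thus every such family of paths is a sharp interface limit of one fixed system. We construct the system in this section and finish the proof in §11.

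Choose a polynomial vector field $G_0$ on $\mathbb R^3$ with two hyperbolic periodic orbits $\gamma_\pm$, joined by a transversal connecting orbit in each direction. A suspended horseshoe contains such a cycle, and the cycle survives $C^1$ approximation by polynomials. The four orbits form a compact hyperbolic set $\Gamma$; see [13] for these standard facts. Choose also a polynomial $g_0$ with $\pm g_0>2$ on $\gamma_\pm$. Let $k$ bound the degrees of $G_0$ and $g_0$.

Write $u=(u_1,u_2)\in\mathbb R\times\mathbb R^3$ and set

$$(15)\qquad\begin{aligned}
f_1&=(1-u_1^2)\big(2u_1-F_1(u_2)\big),\\
f_2&=(2-6u_1^2)u_2+(1-u_1^2)F_2(u_2).
\end{aligned}$$

Here $F=(F_1,F_2)$ is a small polynomial map of degree at most $k$, regarded for now as a parameter. The points $p_\pm=(\pm1,0)$ are zeros of $f$, and $f_u(p_\pm)$ is close to $-4I$.

Let $\phi=\operatorname{sech}^2\xi$ and $\mathcal A=\partial_\xi^2+2-6\tanh^2\xi$. In $L^2$ the operator $\mathcal A$ has the simple eigenvalue $0$, with eigenfunction $\phi$, and the rest of its spectrum lies in $\{\operatorname{Re}\lambda\le-3\}$. The same holds in the spaces $\mathcal H^j=\{V:V\cosh\xi\in H^j\}$, because the conjugated operator tends to $\partial_\xi^2\mp2\partial_\xi-3$ at $\pm\infty$.

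In the frozen system substitute
$$u(\xi+a(\tau),\tau)=(\tanh\xi,0)+V,\qquad \langle V_1,\phi\rangle=0,$$
where $\langle\cdot,\cdot\rangle$ is the $L^2$ product. We obtain
$$V_\tau=\mathcal AV+\dot a\big((\phi,0)+V_\xi\big)+\mathcal N(V,F),\qquad \dot a=-\frac{\langle\mathcal N_1,\phi\rangle}{\langle\phi+\partial_\xi V_1,\phi\rangle},$$
with $\mathcal N=O(|V|^2+|F|)$. On the constrained space, $\mathcal A:\mathcal H^5\to\mathcal H^3$ is sectorial, and its center subspace is $\{(0,\phi Z):Z\in\mathbb R^3\}$. The remaining terms form a smooth map from $\mathcal H^5$ to $\mathcal H^4$, of order $|V|^2+|F|$.

The center manifold theorem with parameters [11, Chapter 2, Theorem 3.3] therefore applies. For $|Z|\le r_0$ and small $F$, it gives a $C^6$ map $\Psi(Z,F)\in\mathcal H^5$ whose components are orthogonal to $\phi$. The graph $V=(0,\phi Z)+\Psi$ is locally invariant and contains all small entire solutions. Invariance means that
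$$Q=(\tanh\xi,\phi Z)+\Psi$$
satisfies (10), where $G$ is the reduced vector field and $c=\dot a$. When $F=0$ the functions $(\tanh\xi,\phi Z)$ are equilibria. Hence $\Psi$, $G$ and $c$ vanish at $F=0$.

The radius $r_0$ depends only on $k$. Rescaling $Z$ in $G_0$ and $g_0$ preserves their degrees, so we may assume that $\Gamma$ lies in the interior of $\mathcal Z=\{|Z|\le r_0\}$.

For a polynomial $R$ put
$$\mathcal MR(Z)=\int\phi^2R(\phi Z)\,d\xi\Big/\int\phi^2\,d\xi .$$
The operator $\mathcal M$ multiplies each homogeneous part by a positive number. So it is invertible, and $\mathcal M1=1$. We now take
$$F_1=\nu^2(\mathcal M^{-1}g_0-\sin x),\qquad F_2=\nu\,\mathcal M^{-1}G_0,$$
with $\nu>0$ small, and freeze $x=y$.

Then $\Psi,G,c$ are $O(\nu)$, and the first component of (10) gives $-c\phi=\mathcal A\Psi_1+O(\nu^2)$. Pairing with $\phi$, and then inverting $\mathcal A$ on the complement of $\phi$, shows that $c$ and $\Psi_1$ are $O(\nu^2)$. The two components of (10) now read
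$$-c\phi=\mathcal A\Psi_1-\phi F_1(\phi Z)+O(\nu^3),\qquad \phi G=\mathcal A\Psi_2+\phi F_2(\phi Z)+O(\nu^2).$$
Pairing with $\phi$ once more gives

$$(16)\qquad G=\nu G_0(Z)+O(\nu^2),\qquad c=\nu^2\big(g_0(Z)-\sin y\big)+O(\nu^3).$$

By Taylor's theorem in $\nu$, the remainder bounds hold in $C^2$ with respect to $(Z,y)$.

Let $J^\ell=[\pi\ell-1,\pi\ell+1]$ and $d=1/9$. For even $\ell$ we use the family $Q$. For odd $\ell$ we use its reflection in $\xi$, which has the same $G$ and the opposite $c$. In both cases

$$(17)\qquad c_y\le-\nu^2\cos1+O(\nu^3)\quad\text{on }J^\ell .$$

Finally, cut off $f$ outside a large ball. This does not affect the solutions constructed below, which stay near $W$. We are now in the setting of §8.

**11.** For small $\nu$ the field $G(\cdot,y)/\nu$ has a cycle $\Gamma_y$ near $\Gamma$. Its periodic orbits $\gamma_\pm(y)$ depend differentiably on $y$, and it is hyperbolic uniformly in $y$ and $\nu$. Hence, along any orbit of $G$ in $\Gamma_y$ and for any bounded $B(\tau)$, we can solve

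$$(18)\qquad \dot Y-G_ZY=B+\beta G,\qquad \|Y\|+\|\beta\|\le C\nu^{-1}\|B\| .$$

Indeed, pass to the time $\nu\tau$ and choose $\beta$ to cancel the component of $B$ along the flow. Then integrate the stable and unstable components as in Lemma 6. Here, and in the next two steps, $C$ does not depend on $\nu$.

*The waves (11) with $Z(\tau)\in\Gamma_y$ are admissible.* We first solve

$$(19)\qquad L_qv=h+\alpha Q_\xi-Q_ZB$$

for $(v,\alpha,B)$. In the frame $\xi-a(\tau)$, and up to terms of size $C\nu(|v|_X+\|\alpha\|+\|B\|)$, this is the triangular system
$$\begin{aligned}
(\partial_\tau-\mathcal A)v_1&=h_1+\alpha\phi,\\
(\partial_\tau-\mathcal A)v_2&=h_2+(\alpha\phi'-12v_1\phi\tanh\xi)Z-\phi B .
\end{aligned}$$
Apply Lemma 6 for the scalar wave $\tanh\xi$ to each of the four components in turn. This solves the triangular system with $|v|_X+\|\alpha\|+\|B\|\le C\|h\|$. For small $\nu$ the iteration principle then solves (19).

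With $(Y,\beta)$ from (18), the identities (12) give
$$L_q(v+Q_ZY)=h+(\alpha+c_ZY+\beta c)q_\xi+\beta q_\tau .$$
This is (4), with one constant for all these waves once $\nu$ is fixed.

*These waves satisfy* **H4**. Solve (18) with $B=G_y=O(\nu^2)$, so that $Y$ and $\beta$ are $O(\nu)$. By (12), the function $\zeta=Q_y+Q_ZY$ solves (6) with $\mu=\beta$ and
$$\lambda=c_y+c_ZY+\beta c=c_y+O(\nu^3).$$
Since $\cos1>1/2$, estimate (17) gives $\lambda\le-\nu^2/2$ for small $\nu$.

*Steering the fronts.* Fix a sufficiently small $\nu$ and let $c_0=\nu^2/2$. For odd $\ell$ interchange the labels of $\gamma_\pm$. By (16) we then have $\pm c\ge c_0$ on $\gamma_\pm(y)$ in every layer. Choose base points $o_\pm(y)\in\gamma_\pm(y)$ that are Lipschitz in $y$.

Fix $\ell$. We define $(a,Z)$ on successive intervals $[\tau_j,\tau_{j+1}]$, starting from $\tau_0=0$, $a(0)=\eta^\ell(0)/\epsilon$ and the label $i_0=+$. Write
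$$e(\tau)=\epsilon a(\tau)-\eta^\ell(\epsilon\tau),\qquad e_j=e(\tau_j),\qquad y_j=\epsilon a(\tau_j).$$
Let $i_{j+1}=+$ if $e_j\le0$, and $i_{j+1}=-$ otherwise. On the $j$th interval, $Z$ follows an orbit in $\Gamma_{y_j}$, while $a$ is continuous and $\dot a=c(Z,y_j)$.

If $i_{j+1}=i_j$, then $Z$ makes one turn around $\gamma_{i_j}(y_j)$, starting from its base point. Otherwise $Z$ follows the connecting orbit, from within $\epsilon$ of $o_{i_j}(y_j)$ to within $\epsilon$ of $o_{i_{j+1}}(y_j)$. Connecting orbits converge exponentially, so the length of each interval can be taken between $1$ and $C|\log\epsilon|$.

Thus $e$ changes by at most $\Delta=C\delta$ on one interval. If $e_{j-1}$ and $e_j$ are both positive, then $i_j=i_{j+1}=-$, and $e$ does not increase on the $j$th interval. If both are nonpositive, $e$ does not decrease there. Since $e_0=0$, it follows that $|e_j|\le2\Delta$ for all $j$, and $|e|\le3\Delta$ at all times. In particular $\epsilon a$ stays in $J^\ell$ for small $\epsilon$, and the construction continues indefinitely.

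The jumps of $Z$ at the times $\tau_j$ are $O(\delta)$, because $|y_j-y_{j-1}|\le C\delta$. On $[\tau_j,\tau_j+1]$, interpolate with a smooth weight between the continuation of the old segment of $(a,Z)$ and the new segment. These differ by $O(\delta)$. The resulting $C^1$ curves satisfy (14) with $\delta_1=C\delta$. At each time, $(Z,\epsilon a)$ is within $C\delta$ of some $\Gamma_{y_j}\times\{y_j\}$.

By Lemma 7 and the two preceding steps, $w=W[a,Z]$ satisfies **H1**–**H4** for small $\epsilon$, and its residual is $O(\delta)$. Theorem 2 gives a global solution $u$.

Put $t^\ell(t)=\epsilon\theta^\ell(t/\epsilon)$. The $\ell$th front of the shifted approximation lies at
$$x=\epsilon a^\ell(\theta^\ell)+\epsilon s^\ell=\eta^\ell(t^\ell(t))+O(\delta).$$
Since $|Q-p_\pm|\le Ce^{-|\xi|}$ for $\pm\xi\ge0$, the approximation is within $C\epsilon$ of its end states at $x$-distances greater than $\delta$ from the fronts. This proves Theorem 9. □
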